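\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lk}{\langle}
\newcommand{\rk}{\rangle}
\newcommand{\ul}{\underline}
\newcommand{\Set}{\mathit{Set}}
\newcommand{\Sig}{\mathit{Sig}_s}
\newcommand{\Exp}{\mathit{Exp}(\mathit{Set})}
\newcommand{\rep}{\mathit{rep}_s}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pf}{\noindent{\it Proof.}~}
\newcommand{\epf}{~$\Box$\vskip 2mm}

\begin{document}

\title{Analytic Functors via Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of M.~Zawadowski's characterization of
the fibration of analytic functors: symmetric signatures, over varying sets of
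types, are equivalent to finitary endofunctors on slices of $\Set$ that weakly
preserve wide pullbacks, with weakly cartesian transformations as morphisms.
The signature of such a functor consists of the elements into which every arrow
has a section. One wide pullback and one choice of a least finite set produce
enough of these elements. Their definition is insensitive to a change of types,
so the whole fibration is treated at once. We deduce the equivalence of
symmetric multicategories and analytic monads (Corollary~\ref{monads}).
\end{abstract}

MS Classification 18D30, 18D50, 18C15, 18A25 (AMS 2010).

\tableofcontents

\section{Introduction}

A symmetric signature $A$ with a set of types $O$ defines an endofunctor on
$\Set_{/O}$. It sends a set of typed variables to the set of terms
$a(x_1,\ldots,x_n)$, taken up to the symmetries of $A$. Such functors are
called analytic. M.~Zawadowski described intrinsically the fibration that they
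form as $O$ varies, and identified its monoids with symmetric multicategories,
cf.\ \cite{Z}, Theorem~7.5 and Corollary~7.6. The aim of this paper is a simpler
proof of both statements.

The problem is to recover the operations from the functor, i.e.\ to recognize
the terms in which every variable occurs exactly once. We use the following
test: whenever such a term arises from another by renaming variables, the
renaming can be undone. In the category of elements this says that \emph{every
arrow into the term has a section}. A weakly cartesian transformation lifts
arrows and, being natural, preserves sections. It therefore sends operations to
operations, whether or not it changes the types.

In Section~\ref{prelim} we recall the two fibrations and the representation
that compares them. In Section~\ref{functors} we state the characterization and
prove it with three lemmas. The existence of enough operations, which is the
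only place where infinite wide pullbacks are needed, is
Lemma~\ref{cover}(2). In Section~\ref{multi} we match the tensors and pass to
monoids. We take definitions from \cite{Z}, but we use none of its results and
no earlier characterization of analytic functors.

The one-variable theory is due to A.~Joyal, cf.\ \cite{J}, Appendice, who
introduced generic elements by a lifting property and used them as the
coefficients of a functor. The formulation with wide pullbacks is due to
R.~Hasegawa \cite{H}; see also M.~Weber \cite{W}, who treats operads as well,
and J.~Ad\'amek and J.~Velebil \cite{AV}. The closest work to ours is that of
M.~Fiore \cite{F} on presheaves over groupoids, which covers each fibre
separately. Our inverse functor $(-)^\circ$ and its counit are those of
\cite{J} and \cite{F}. The section property is also known. It is derived from
the lifting property in \cite{F}, Lemma~5.3, and the two are observed to agree
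for functors preserving weak pullbacks in \cite{WDKH}, Remark~3.2. Taking the
limit of a whole solution set is P.~Freyd's device, cf.\ \cite{CWM}, V.6, and
is in the spirit of the normal form theorems of \cite{G} and \cite{H}. The use
of a least generating object comes from \cite{AV}. The computation in
Section~\ref{multi} is classical, cf.\ \cite{K}, \cite{J}, \cite{BD}.

Our contribution is to run the entire proof on the section property, and the
gain lies in the steps that then disappear. The proof in \cite{Z}, which
follows \cite{AV} on objects, splits a functor into thin summands, shows by a
diagonal argument that each is superfinitary, and rebuilds it from the cosets
of a stabilizer (Lemmas~7.7 and~7.8). It then proves fullness orbit by orbit
within a fibre (Lemma~7.12), and reaches the other morphisms through a
computation of prone morphisms (Proposition~7.4). None of these steps occurs
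below. Compared with \cite{F}, we need neither an auxiliary class of minimal
elements nor a separate proof of fullness by injectivity and surjectivity on
indices. Fullness, over all functions between sets of types, comes from the few
lines of Lemma~\ref{preserve}.

\section{Preliminaries}\label{prelim}

\subsection{Notation, weak pullbacks}

We assume the axiom of choice and put $(n]=\{1,\ldots,n\}$. An object of
$\Set_{/O}$ is a set $X$ with a \emph{typing} $d^X:X\ra O$. Wide pullbacks and
colimits in $\Set_{/O}$ are computed on underlying sets. For $u:O\ra Q$ we have
the adjunction $u_!\dashv u^*$, where $u^*Y=O\times_QY$ and $u_!$ composes
typings with $u$. Thus $u_!$ changes neither underlying sets nor functions.

A functor is \emph{finitary} if it preserves filtered colimits. It \emph{weakly
preserves} a limit if the comparison map into the limit of the image diagram is
onto. A natural transformation is \emph{weakly cartesian} if, in each
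naturality square, the comparison map into the pullback is onto.

\subsection{The exponential fibration}

The objects of $\Exp$ over a set $O$ are the endofunctors on $\Set_{/O}$. A
morphism $F\ra G$ over $u:O\ra Q$ is a natural transformation in any of the
forms
\begin{equation}\label{forms}
 u_!F\ra Gu_!,\qquad Fu^*\ra u^*G,\qquad F\ra u^*Gu_!,\qquad u_!Fu^*\ra G,
\end{equation}
which correspond to each other by adjunction. The second form is the one used
in \cite{Z}. We use the first, in which morphisms compose as functions on
underlying sets. The choice does not matter, by the following standard fact.

\begin{lemma}\label{mates}
Suppose that $F$ and $G$ weakly preserve pullbacks. If one of the forms
\eqref{forms} of a morphism is weakly cartesian, then all of them are.
\end{lemma}

\pf Both $u_!$ and $u^*$ preserve pullbacks. The unit and the counit are
cartesian, being base changes of the diagonal $O\ra O\times_QO$ and of $u$.
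Each form is obtained from any other by whiskering it and composing with
whiskered units and counits. Weakly cartesian transformations are closed under
composition, under precomposition with any functor and, since surjections
split, under application of a functor that weakly preserves pullbacks.\epf

\subsection{The symmetric signatures and their representation}

A \emph{symmetric signature} $A$ over $O$ is a sequence of right $S_n$-sets
$A_n$, $n\in\omega$, of \emph{operations}. Each $a\in A_n$ has an output type
$t_a\in O$ and an input typing $\partial_a:(n]\ra O$, with $t_{a\sigma}=t_a$ and
$\partial_{a\sigma}=\partial_a\sigma$. We write $\ul a$ for the set $(n]$ typed
by $\partial_a$. A morphism $f:A\ra B$ over $u:O\ra Q$ is a sequence of
equivariant maps with $t_{fa}=u(t_a)$ and $\partial_{fa}=u\partial_a$. This
defines the category $\Sig$ over $\Set$.

For $X$ in $\Set_{/O}$, the set $A\star X$ consists of the classes $[a,v]$ of
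pairs $a\in A$, $v:\ul a\ra X$ in $\Set_{/O}$, under the equivalence relation
\[ (a,v)\sim(a\sigma,v\sigma). \]
The type of $[a,v]$ is $t_a$, and a map $h:X\ra Y$ sends $[a,v]$ to $[a,hv]$.
The representation $\rep:\Sig\ra\Exp$ sends $A$ to $A\star(-)$, and $f$ to
\[ u_!(A\star X)\lra B\star u_!X,\qquad [a,v]\mapsto[fa,v]. \]
In the second form this reads $[a,v]\mapsto\lk t_a,[fa,u^Yv]\rk$, where
$u^Y:u^*Y\ra Y$ is the projection, in agreement with \cite{Z}. The
\emph{fibration of analytic functors} is defined as the essential image of
$\rep$.

\section{Symmetric signatures vs finitary functors}\label{functors}

\subsection{The characterization}

Let $\cW$ be the subcategory of $\Exp$ formed by the finitary functors that
weakly preserve wide pullbacks and the weakly cartesian morphisms between them.
It is closed under natural isomorphisms.

\begin{theorem}\label{main}
The representation $\rep$ is an equivalence $\Sig\ra\cW$ over $\Set$. In
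particular, $\cW$ is the fibration of analytic functors.
\end{theorem}

We state the consequence for monoids here and prove it in Section~\ref{multi}.
An \emph{analytic monad} is a monad on a slice of $\Set$ whose functor, unit
and multiplication lie in $\cW$. A morphism $S\ra T$ of analytic monads over
$u$ is a weakly cartesian $\tau:Su^*\ra u^*T$ compatible with units and
multiplications, i.e.\ such that $(u^*,\tau)$ is a morphism of monads from $T$
to $S$.

\begin{corollary}\label{monads}
The representation induces an equivalence between the fibrations of symmetric
multicategories and of analytic monads. A symmetric multicategory is free on a
signature $A$ if and only if its monad is the free analytic monad on
$A\star(-)$.
\end{corollary}

\subsection{The generic elements}

An \emph{element} of an endofunctor $F$ on $\Set_{/O}$ is a pair $(X,x)$ with
$x\in FX$, often written just $x$. We call $X$ its \emph{carrier} and the
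cardinality of $X$ its \emph{size}; the element is \emph{finite} if $X$ is. An
\emph{arrow} $h:(Y,y)\ra(X,x)$ is a map $h:Y\ra X$ in $\Set_{/O}$ with
$Fh(y)=x$. Bijective arrows are invertible, and every arrow factors through an
element carried by its image. For $F$ in $\cW$ we have moreover:
\begin{itemize}
\item[(a)] every element receives an arrow from a finite element;
\item[(b)] for every set of arrows $h_i:y_i\ra x$ there are an element $p$ and
arrows $q:p\ra x$, $q_i:p\ra y_i$ with $h_iq_i=q$ for all $i$.
\end{itemize}
Indeed, (a) holds because $X$ is the directed union of its finite subsets, and
(b) is the weak preservation of the wide pullback of the $h_i$.

We call an element $k$ \emph{generic} if every arrow $h:z\ra k$ has a section,
i.e.\ an arrow $s:k\ra z$ with $hs=1$.

\begin{lemma}\label{cover}
Let $F$ be in $\cW$ and let $x$ be an element of $F$.
\begin{enumerate}
\item Every arrow between generic elements is invertible.
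\item There is an arrow $k\ra x$ with $k$ finite and generic.
\item If $v:k\ra x$ and $w:l\ra x$ are arrows with $k$ and $l$ generic, then
$w=v\sigma$ for an invertible arrow $\sigma:l\ra k$.
\end{enumerate}
\end{lemma}

\pf Ad 1. Such an arrow has a section $s$, and $s$ has a section too. So $s$ is
bijective and the given arrow is its inverse.

Ad 2. Up to isomorphism, there is only a set of arrows from finite elements to
$x$. Applying (b) to them gives $p\ra x$. By (a), $p$ has an arrow to every
element that has an arrow to $x$.

Choose $k\ra p$ with $k$ of least size; $k$ is finite by (a). Every arrow
$k\ra k$ is onto, for otherwise its image would carry a smaller element with an
arrow to $p$. Hence every arrow $k\ra k$ is invertible. Now let $h:z\ra k$ be
any arrow. As $z$ has an arrow to $x$, there is a composite $g:k\ra p\ra z$,
and $g(hg)^{-1}$ is a section of $h$.

Ad 3. By (b) there are arrows $q_1,q_2$ with $vq_1=wq_2$. Take a section $s$ of
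$q_2$ and put $\sigma=q_1s$. Then $v\sigma=w$, and $\sigma$ is invertible
by~1.\epf

\begin{lemma}\label{preserve}
Let $\tau:u_!F\ra Gu_!$ be weakly cartesian. If $(K,k)$ is a generic element of
$F$, then $(u_!K,\tau k)$ is a generic element of $G$.
\end{lemma}

\pf Let $h:(Y,y)\ra(u_!K,\tau k)$ be an arrow. Let $Z$ be the set $Y$ typed by
$d^Kh$, so that $u_!Z=Y$ and $h:Z\ra K$ is a map in $\Set_{/O}$. The naturality
square at $h$ gives $z\in FZ$ with $\tau z=y$ and $Fh(z)=k$. Let $s$ be a
section of $h:z\ra k$. Then $Gs(\tau k)=\tau(Fs(k))=y$, so $s$ is also a
section of $h:y\ra\tau k$.\epf

\begin{lemma}\label{terms}
The representation $\rep$ takes values in $\cW$. For every signature $A$, the
map $a\mapsto(\ul a,[a,1])$ is a bijection from $A_n$ onto the set of generic
elements of $A\star(-)$ whose carrier has underlying set $(n]$.
\end{lemma}

\pf We use one observation three times:
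\begin{equation}\label{lift}
\text{if $h:y\ra[a,v]$ is an arrow, then $y=[a,w]$ for some $w$ with $hw=v$.}
\end{equation}
To see this, write $y=[b,w']$. Then $(a,v)=(b\sigma,hw'\sigma)$ for some
$\sigma$, and we take $w=w'\sigma$.

The functor $A\star(-)$ is finitary, since it is built by coproducts and
quotients by group actions from the functors $\Set_{/O}(\ul a,-)$, with $\ul a$
finite. Given arrows $h_i:y_i\ra[a,v]$, write $y_i=[a,w_i]$ with $h_iw_i=v$.
The $w_i$ define a map $w$ into the wide pullback of the $h_i$, and $[a,w]$
projects to $[a,v]$ and to each $y_i$. So $A\star(-)$ is in $\cW$.

Let $f:A\ra B$ lie over $u$, let $h:Y\ra X$ be in $\Set_{/O}$, let
$[a,v]\in A\star X$, and suppose that $h$ sends $y\in B\star u_!Y$ to $[fa,v]$.
Write $y=[fa,w]$ with $hw=v$. Then $d^Yw=d^Xv=\partial_a$, so $[a,w]$ belongs
to $A\star Y$, and it is sent to both $y$ and $[a,v]$. So $\rep(f)$ is weakly
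cartesian.

For $v=1$, \eqref{lift} provides a section $w:[a,1]\ra y$ of $h$, so $[a,1]$ is
generic. Conversely, let $[a,v]$ be generic and carried by $(n]$. The arrow
$v:[a,1]\ra[a,v]$ is invertible by Lemma~\ref{cover}(1), so $v\in S_n$ and
$[a,v]=[av^{-1},1]$. Finally, $[a,1]=[b,1]$ means that
$(b,1)=(a\sigma,\sigma)$ for some $\sigma$, whence $a=b$.\epf

\noindent{\it Proof of Theorem \ref{main}.}~For $F$ in $\cW$, let $F^\circ_n$
be the set of generic elements $(K,k)$ such that $K$ has underlying set $(n]$.
Put $\partial_k=d^K$, and let $t_k$ be the type of $k$ in $FK$. For
$\sigma\in S_n$, let $k\sigma$ be the unique element for which
$\sigma:k\sigma\ra k$ is an arrow. It is isomorphic to $k$, hence generic, and
its carrier is typed by $d^K\sigma$. This makes $F^\circ$ a symmetric
signature.

By Lemma~\ref{preserve}, a morphism $\tau:F\ra G$ in $\cW$ over $u$ gives a map
$F^\circ\ra G^\circ$, $k\mapsto\tau k$. It changes types by $u$ and is
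equivariant by naturality. Thus $(-)^\circ:\cW\ra\Sig$ is a functor over
$\Set$. We show that it is inverse to $\rep$, by means of the type preserving
maps
\[ \iota:A\lra(A\star(-))^\circ,\quad a\mapsto[a,1],\qquad\quad
   \varepsilon:F^\circ\star X\lra FX,\quad[k,v]\mapsto Fv(k). \]

The map $\iota$ is bijective by Lemma~\ref{terms}. It is equivariant because
$\sigma:[a\sigma,1]\ra[a,1]$ is an arrow, and natural because $\rep(f)$ sends
$[a,1]$ to $[fa,1]$.

The map $\varepsilon$ is well defined because $F\sigma(k\sigma)=k$. It is
clearly natural in $X$, and it is natural in $F$ because
$\tau(Fv(k))=Gv(\tau k)$. The pairs $(k,v)$ sent to a given $x\in FX$ are the
arrows $v:k\ra x$ with $k\in F^\circ$. There is such a pair by
Lemma~\ref{cover}(2), once the finite carrier is numbered. By
Lemma~\ref{cover}(3), any other one is of the form $(k\sigma,v\sigma)$. So
$\varepsilon$ is bijective.\epf

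{\bf Remark} Countable wide pullbacks suffice to make a finitary functor
analytic, whatever the size of $O$; the bound in \cite{Z}, Lemma~7.8, is
$\aleph_0+|O|$. Only Lemma~\ref{cover}(2) needs another proof, for which one can
bound sizes in the manner of \cite{J} and \cite{F}. Let $r(y)$ be the least
size of an element with an arrow to $y$. It is finite, and an arrow $z\ra y$
gives $r(z)\geq r(y)$. So the countable case of (b) shows that $r$ is bounded
on the elements with an arrow to $x$. Choose $p\ra x$ with $n=r(p)$ greatest,
and $k\ra p$ with $k$ of size $n$. Given $h:z\ra k$, choose $g:l\ra z$ with $l$
of size at most $n$. The image of $hg$ carries an element with an arrow to $p$,
so it has $n$ points. Hence $hg$ is bijective and $g(hg)^{-1}$ is a section
of~$h$.

\section{Symmetric multicategories vs analytic monads}\label{multi}

\subsection{The monoidal structures}

The tensor in $\Exp$ is composition of endofunctors, and the units are the
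identity functors. For $\tau:F\ra G$ and $\tau':F'\ra G'$ over the same $u$, we
have $\tau\otimes\tau'=G\tau'\circ\tau_{F'}$. By the triangle identities, in the
second form of \eqref{forms} this becomes $\tau_{G'}\circ F\tau'$. Thus monoids
are monads, and morphisms of monoids over $u$ are morphisms of monads, in the
opposite direction, with functor part $u^*$.

For signatures $A$ and $B$ over $O$, the signature $A\otimes B$ is generated by
the formal composites $a\lk b_i\rk_i$, where $a\in A_m$, $b_1,\ldots,b_m\in B$
and $t_{b_i}=\partial_a(i)$. Such a composite has output type $t_a$ and inputs
$\ul{b_1}+\ldots+\ul{b_m}$, arranged in consecutive blocks. The relations are
\begin{equation}\label{rel}
 (a\sigma)\lk b_{\sigma(i)}\sigma_i\rk_i=(a\lk b_i\rk_i)\,\pi,
\end{equation}
where $\sigma_i$ permutes the inputs of $b_{\sigma(i)}$, and $\pi$ maps the
$i$-th block on the left to the $\sigma(i)$-th block on the right by
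$\sigma_i$. On morphisms, $f\otimes g$ sends $a\lk b_i\rk_i$ to
$(fa)\lk gb_i\rk_i$. The unit $I_O$ has one unary operation $e_o:o\ra o$ for
each $o\in O$. With the subscripts of $e$ omitted, the coherence maps are
\[ a\lk b_i\lk c_{ij}\rk_j\rk_i\mapsto(a\lk b_i\rk_i)\lk c_{ij}\rk_{ij},\qquad
   a\mapsto e\lk a\rk,\qquad a\lk e,\ldots,e\rk\mapsto a. \]
A monoid in $\Sig$ is a signature with an associative and unital composition
that respects \eqref{rel}, i.e.\ a \emph{symmetric multicategory}.

\subsection{The equivalence of monoids}

\begin{proposition}\label{strong}
The category $\cW$ inherits from $\Exp$ the structure of a lax monoidal
bifibration, and the equivalence $\rep:\Sig\ra\cW$ is strong monoidal.
\end{proposition}

\pf The last two forms in \eqref{forms} show that the prone (cartesian) and
supine (cocartesian) morphisms of $\Exp$ are the morphisms $u^*Gu_!\ra G$ and
$F\ra u_!Fu^*$ corresponding to identities, and that factoring through them is
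only a change of form. The functors $u_!$ and $u^*$ preserve colimits and wide
pullbacks. So, by Lemma~\ref{mates}, these morphisms and factorizations stay
within $\cW$, and $\cW$ is a subbifibration. Like any equivalence over $\Set$,
$\rep$ preserves prone and supine morphisms.

We define a bijection $\varphi_0:X\ra I_O\star X$ by $x\mapsto[e,x]$, and we
put
\[ \varphi_2:A\star(B\star X)\lra(A\otimes B)\star X,\qquad
   [a,([b_i,v_i])_i]\mapsto[a\lk b_i\rk_i,(v_i)_i]. \]
Both sides are the set of lists $(a,(b_i,v_i)_i)$ modulo
\[ (a,(b_i,v_i)_i)\sim
   (a\sigma,(b_{\sigma(i)}\sigma_i,v_{\sigma(i)}\sigma_i)_i). \]
On the left this is the definition of $\star$, used twice. On the right, the
rule $[c\rho,v]=[c,v\rho^{-1}]$ reduces every operation to a generator, and
\eqref{rel} becomes the displayed relation, since
$(v_i)_i\circ\pi=(v_{\sigma(i)}\sigma_i)_i$. So $\varphi_2$ is a well defined
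bijection.

The formulas show that $\varphi_0$ and $\varphi_2$ are natural in $X$ and with
respect to morphisms over any $u$. The two paths of the associativity diagram
both send $[a,([b_i,([c_{ij},v_{ij}])_j])_i]$ to
$[(a\lk b_i\rk_i)\lk c_{ij}\rk_{ij},(v_{ij})_{ij}]$. Those of the left unit
diagram both send $[a,v]$ to $[e\lk a\rk,v]$, and those of the right unit
diagram both send it to itself. Thus $\rep$ is strong monoidal. Consequently
its essential image $\cW$ contains the units and is closed under the
tensor.\epf

\noindent{\it Proof of Corollary \ref{monads}.}~The monoids in $\cW$ are the
analytic monads, and by Lemma~\ref{mates} their morphisms are the morphisms of
analytic monads. By Theorem~\ref{main}, every analytic monad is isomorphic to
one with functor part $M\star(-)$ for some signature $M$. As $\rep$ is full,
faithful and strong monoidal, the unit and the multiplication come from unique
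maps $I_O\ra M$ and $M\otimes M\ra M$, and these satisfy the monoid axioms. For
the same reason, the morphisms of monoids over each $u$ correspond bijectively.

This gives the equivalence over $\Set$. It commutes with the forgetful functors
to $\Sig$ and $\cW$. Therefore $A\ra M$ is universal among morphisms from $A$
to symmetric multicategories if and only if $A\star(-)\ra M\star(-)$ is
universal among morphisms in $\cW$ from $A\star(-)$ to analytic monads.\epf

\end{document}
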